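\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Calg}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hilb}{\mathfrak{H}}
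\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cs}{\mathrm{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\newcommand{\Sus}{\textit{Su}$^*$}
\newcommand{\neu}[1]{\uline{#1}}

\title{Gelfand--Naimark Theorem and Classification\\ for \Sus-Algebras of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  It is shown that every Hilbert space representation of a \Sus-algebra consists of operators
  that are locally measurable with respect to the von Neumann algebra $\M$ generated by the
  bounded elements. All extended $C^*$-algebras, and thus all locally convex $GB^*$-algebras,
  therefore are algebras of locally measurable operators. Moreover, if $\M$ is a factor and
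  some operator is unbounded, then $\M$ is of type II and the bounded part, which a priori is
  only norm closed, contains every finite projection of $\M$. This gives a complete
  classification in the case of factors, and a version of it holds locally over the centre in
  general. The bounded part of an unbounded \Sus-algebra can only be simple and have a tracial
  state if it is a $\mathrm{II}_1$ factor. Finally, a \Sus-algebra is constructed that has no
  measurable representation at all, not even over an $AW^*$-algebra.
\end{abstract}

\section{Introduction}

All $^*$-algebras in this article are complex, associative and unital. Sch\"otz proposed
\Sus-algebras in \cite{SchoetzOrder} as an analogue of $C^*$-algebras in which unbounded
elements are allowed: they are the Archimedean ordered $^*$-algebras that are uniformly complete
and in which every element above $\Unit$ is invertible. In \cite{SchoetzCalculus} he showed that
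they have a universal continuous calculus, and used it to represent the commutative ones of finite
type by continuous functions.

For $C^*$-algebras, the commutative theory is followed by the theorem of Gelfand and Naimark, which
says what the non-commutative ones are. So what are the non-commutative \Sus-algebras? Besides
$C^*$-algebras and their products, the classical source of examples is non-commutative integration:
the locally measurable operators of a von Neumann algebra $\M$ form a \Sus-algebra $\LS(\M)$,
see \cite{Segal,Yeadon}. These operators can be added and multiplied because their unboundedness is
confined, locally over the centre, to finite projections. The axioms of a \Sus-algebra
mention neither projections nor traces nor a weak topology, so one would expect many examples of a different kind.

Some partial answers are known. Dixon \cite{DixonGB} represented every locally convex $GB^*$-algebra
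\cite{Allan} as an extended $C^*$-algebra, i.e.\ as a symmetric $^*$-algebra of closed operators
whose bounded part is norm closed, and \cite{SchoetzGN} provides faithful representations of all
$\sigma$-bounded Archimedean ordered $^*$-algebras. Neither result tells which algebras of operators
occur. Representations of symmetric $^*$-algebras were examined further in \cite{Inoue,Bhatt}.
The closest predecessor of the present work is the theorem of Dixon \cite{DixonEW} and
Zakirov and Chilin \cite{ZakirovChilin}: an extended $C^*$-algebra is contained in $\LS(\M)$ under the
assumption that its bounded part is a von Neumann algebra $\M$.

It will be shown that this assumption is never needed, and that in important cases it is
automatically true. By Theorems~\ref{theorem:extension} and \ref{theorem:GN}, every
representation of a \Sus-algebra $\A$ on a Hilbert space takes values in $\LS(\M)$, where $\M$ is
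generated by the bounded part $\A^\bd$, and every extended $C^*$-algebra consists of locally
measurable operators. The main Theorem~\ref{theorem:structure} then splits $\M$ into two summands. On the
first one, every element of $\A$ is a central direct sum of bounded operators. The second one is of type II, and there
$\A^\bd$ contains, locally over the centre, every element of $\M$ with finite support. For example, if $\M$ is a
$\mathrm{II}_1$ factor and $\A$ contains a single unbounded operator, then the $C^*$-algebra $\A^\bd$
is all of $\M$.

This leads to a complete list of the extended $C^*$-algebras that generate a factor $\M$
(Theorem~\ref{theorem:classification}). Apart from the $C^*$-algebras, they exist only in type II, where they are
parametrized by a $C^*$-subalgebra of $\M$ containing all finite projections and by a class of growth rates
for singular numbers. Theorem~\ref{theorem:simple} draws a consequence in which no representation of $\A$ is
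assumed: if $\A\neq\A^\bd$ and if $\A^\bd$ is simple and has a tracial state, then $\A^\bd$ is a
$\mathrm{II}_1$ factor.

Already a commutative \Sus-algebra need not act on any Hilbert space, but it can always be represented by
almost everywhere finite continuous functions on an extremally disconnected compact space
\cite{HenriksenJohnson,Bernau}, i.e.\ over a commutative $AW^*$-algebra. One might thus hope to cover all
\Sus-algebras by allowing $\M$ to be an $AW^*$-algebra. Theorem~\ref{theorem:exotic} shows that this is
impossible. No classification of the \Sus-algebras without Hilbert space representations is claimed here.

Section~\ref{sec:prelim} collects the results that are taken from the literature, and
Section~\ref{sec:def} introduces the relevant states and representations. The analytic core
is Section~\ref{sec:dense}, which deals with one unbounded operator and one weakly dense $C^*$-algebra.
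The representation and structure theorems follow in Section~\ref{sec:con} and the classification in
Section~\ref{sec:class}. The last Section~\ref{sec:exotic} contains the counterexample, and also shows that
no non-trivial \Sus-algebra contains a canonical pair of position and momentum.

\section{Preliminaries} \label{sec:prelim}

The terminology for ordered $^*$-algebras is that of \cite{SchoetzOrder,SchoetzCalculus}, and $\NN=\{1,2,\dots\}$.
An \neu{ordered $^*$-algebra} is a $^*$-algebra $\A$ with a translation-invariant partial order on its
Hermitian elements $\A_\Her$ whose positive cone $\A_\Her^+$ contains $\Unit$ and is stable under
$a\mapsto d^*ad$ for all $d\in\A$. It is \neu{Archimedean} if $a\le\epsilon b$ for fixed $a\in\A_\Her$,
$b\in\A^+_\Her$ and all $\epsilon>0$ implies $a\le0$. In this case
$\norm{a}_\infty:=\inf\set{\lambda>0}{a^*a\le\lambda^2\Unit}$ is a $C^*$-norm on the $^*$-subalgebra
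$\A^\bd$ on which it is finite, the \neu{bounded part}. An element $h \in \A_\Her$ is \neu{coercive} if
$h\ge\epsilon\Unit$ for some $\epsilon>0$, and $\A$ is \neu{symmetric} if all coercive elements are invertible.
A \neu{\Sus-algebra} is a symmetric Archimedean ordered $^*$-algebra that is complete in the uniform metric
$\min\{\norm{a-b}_\infty,1\}$.

Let $\A$ be a \Sus-algebra. Then $\A^\bd$ is a $C^*$-algebra, and every \neu{intermediate} $^*$-subalgebra,
i.e.\ every $^*$-subalgebra containing $\A^\bd$, is again a \Sus-algebra \cite[Prop.~3.2]{SchoetzCalculus}.
For $a\in\A_\Her$, the universal continuous calculus \cite[Thm.~5.11]{SchoetzCalculus} defines $f(a)\in\A$
for all polynomially bounded continuous functions $f$ on a closed set $\mathrm{spec}(a)\subseteq\RR$, and
$f\mapsto f(a)$ is a unital $^*$-homomorphism and an order embedding. Positive elements thus have square
roots, so that all unital $^*$-homomorphisms from $\A$ to ordered $^*$-algebras are positive and map bounded
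elements to bounded ones. By universality, every unital $^*$-homomorphism $\Phi$ between \Sus-algebras
fulfils $\Phi(f(a))=f(\Phi(a))$. Inversion reverses the order of coercive elements, because $h\le k$ is equivalent
to $\norm{h^{1/2}k^{-1/2}}_\infty\le1$. The following estimate will be used frequently:
\begin{equation} \label{eq:fraction}
  h\ge\Unit\quad\text{and}\quad h\ge a^*a\qquad\text{imply}\qquad\norm{ah^{-1}}_\infty\le1 .
\end{equation}
It follows from $h^{-1}a^*ah^{-1}\le h^{-1}\le\Unit$.

For von Neumann algebras $\M\subseteq\Bd(\Hilb)$ we use Kaplansky's density theorem and the comparison
theory of projections, see \cite[Chaps.~5 and 6]{KadisonRingrose}. The central support of a projection $p$ is
denoted by $\cs(p)$, and Murray--von Neumann subequivalence by $\precsim$. One has $q\precsim p$ whenever
$\cs(q)\le\cs(p)$ and either $q$ is abelian, or $q$ is countably decomposable and $p$ properly infinite
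\cite[6.4.6 and 6.3.4]{KadisonRingrose}. A \neu{central partition} of a central projection $z$ is a
family of pairwise orthogonal central projections with sum $z$.

For a closed densely defined operator $x$, let $e_\lambda(x)$ be the spectral projection of $\abs{x}$ for
${]\lambda,\infty[}$. If $x$ is affiliated with $\M$, then it is \neu{locally measurable} if there are central
projections $z_n\uparrow\Unit$ and numbers $\lambda_n$ such that all $z_ne_{\lambda_n}(x)$ are finite. Sums and
products of such operators are densely defined and closable. With their closures, the \neu{strong} sum and product,
the locally measurable operators form a $^*$-algebra $\LS(\M)$, which is ordered by the cone of its positive
selfadjoint operators \cite{Segal,Yeadon}. Its bounded part is $\M$, so it is symmetric and uniformly complete.
It is also Archimedean, because multiplying $a\le\epsilon b$ on both sides by $(\Unit+a^2+b^2)^{-1}$ gives an
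inequality in $\M$. So $\LS(\M)$ is a \Sus-algebra, and by universality its continuous calculus agrees with the
spectral one. An element of $\LS(\M)$ has \neu{finite rank} if its support is a finite projection. These elements
form a $^*$-ideal.

If $\tau$ is a faithful normal semifinite trace on $\M$, then $\norm{x}_2:=\tau(x^*x)^{1/2}$. The
\neu{$\tau$-measurable} operators, i.e.\ the affiliated ones with $\tau(e_\lambda(x))<\infty$ for some $\lambda$,
form a $^*$-subalgebra of $\LS(\M)$. It is a complete Hausdorff topological $^*$-algebra with closed positive cone
for \neu{convergence in measure}, where $x_n\to0$ means that $\tau(e_\lambda(x_n))\to0$ for all $\lambda>0$
\cite{Nelson,FackKosaki}. For a factor of type II this subalgebra is all of $\LS(\M)$, while $\LS(\M)=\M$ for
factors of type I or III.

Finally, an \neu{extended $C^*$-algebra} \cite{DixonGB,DixonEW} is a set $\A$ of closed densely defined operators
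on a Hilbert space with the following properties: strong sums and products of its elements exist and,
together with the adjoint, turn $\A$ into a $^*$-algebra whose unit is the identity; $(\Unit+a^*a)^{-1}\in\A$ for all
$a\in\A$; and the bounded operators in $\A$ form a $C^*$-algebra. A common dense domain is not required. The bicommutant
of this $C^*$-algebra will be called the von Neumann algebra \neu{generated} by $\A$. Every locally convex
$GB^*$-algebra is $^*$-isomorphic to an extended $C^*$-algebra \cite[Sec.~7]{DixonGB}, which is all that we need to
know about $GB^*$-algebras.

\section{Measurable Representations -- Definitions} \label{sec:def}

A \neu{measurable representation} of a \Sus-algebra $\A$ is a unital $^*$-homomorphism from $\A$ to $\LS(\M)$ for some
von Neumann algebra $\M$. Such representations cannot all be obtained from states on $\A$: the algebra
$\LS(L^\infty[0,1])$ has no states at all. We therefore work with states on the bounded part that put no mass at infinity.

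\begin{definition}
  Let $\A$ be a \Sus-algebra. A unital $^*$-homomorphism $\pi\colon\A^\bd\to\Bd(\Hilb)$ is a
  \neu{tight representation} if $\pi(h^{-1})$ is injective for every coercive $h\in\A$. A state $\phi$ on $\A^\bd$
  is \neu{tight} if $\lim_{\epsilon\downarrow0}\phi\big((\Unit+\epsilon h)^{-1}\big)=1$ for every coercive $h\in\A$.
\end{definition}

Tightness of $\pi$ is clearly necessary for extending $\pi$ to any kind of representation of $\A$ by densely
defined operators, because $h$ has to act as the inverse of $\pi(h^{-1})$.

\begin{proposition} \label{proposition:tight}
  Let $\A$ be a \Sus-algebra. The vector states of a tight representation are tight, and the GNS representation of a
  tight state is tight. If $\omega$ is a state on $\A$, i.e.\ a linear functional with $\omega(\Unit)=1$ and
  $\omega(a^*a)\ge0$ for all $a$, then its restriction to $\A^\bd$ is tight.
\end{proposition}
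\begin{proof}
  Let $\pi$ be any representation of $\A^\bd$ on $\Hilb$, and for coercive $h$ let $\Hilb_h$ be the closure of the
  range of $\pi(h^{-1})$. As $(\Unit+\epsilon h)^{-1}=h^{-1}(h^{-1}+\epsilon\Unit)^{-1}$, the images of these elements
  converge strongly to the projection onto $\Hilb_h$. So a unit vector defines a tight state if and only if it lies
  in $\Hilb_{\mathrm t}:=\bigcap_h\Hilb_h$, and $\pi$ is tight if and only if $\Hilb_{\mathrm t}=\Hilb$.
  Given $b\in\A^\bd$ and a coercive $h$, let $k:=\Unit+b^*h^2b$. Then $hbk^{-1}\in\A^\bd$ by \eqref{eq:fraction}, and
  \begin{equation} \label{eq:ore}
    \pi(b)\,\pi(k^{-1})=\pi(h^{-1})\,\pi(hbk^{-1}).
  \end{equation}
  Thus $\pi(b)\Hilb_k\subseteq\Hilb_h$. It follows that $\Hilb_{\mathrm t}$ is invariant, hence equals $\Hilb$ if it
  contains a cyclic vector. The last statement follows from $0\le\Unit-(\Unit+\epsilon h)^{-1}\le\epsilon h$.
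\end{proof}

\section{Unbounded Operators over Weakly Dense \texorpdfstring{$C^*$}{C*}-Algebras} \label{sec:dense}

Throughout this section, $\B$ is a $C^*$-algebra of operators on a Hilbert space $\Hilb\neq\{0\}$ that contains the
identity, $\M:=\B''$, and $h\ge\Unit$ is a selfadjoint operator with $h^{-1}\in\B$. Then $h$ is affiliated with $\M$,
and $g(h)\in\B$ for every continuous function $g$ on ${[1,\infty[}$ with a finite limit at $\infty$.

Both constructions below use a sequence of intervals ${]\alpha_k,\beta_k]}$ with
\begin{equation} \label{eq:intervals}
  16^k+1\le\alpha_k<\beta_k\qquad\text{and}\qquad\beta_k+2\le\alpha_{k+1}.
\end{equation}
For such a sequence we write $p_k\in\M$ for the spectral projection of $h$ for ${]\alpha_k,\beta_k]}$, and $g_k\in\B$
for the result of applying to $h$ a continuous function with values in $[0,1]$ that equals $1$ on
$[\alpha_k,\beta_k]$ and vanishes outside of ${]\alpha_k-1,\beta_k+1[}$. Then $g_kp_k=p_k$ and
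$\norm{g_kh^{-1/2}}\le4^{-k}$, and $g_kg_\ell=0$ for $k\neq\ell$.

The first result is a gliding hump argument in the spirit of von Neumann's theorem on domains of unbounded
operators \cite{vonNeumann}. Its point is that it suffices to test with elements of $\B$.

\begin{proposition} \label{proposition:closable}
  The operator $h$ is locally measurable with respect to $\M$ if and only if $bh$ is closable for every $b\in\B$.
\end{proposition}
\begin{proof}
  The condition is necessary because $\LS(\M)$ is an algebra. Conversely, assume that $h$ is not locally measurable.
  Let $z_n$ be the largest central projection for which $z_ne_n(h)$ is finite. This sequence is increasing, so
  $z:=\Unit-\sup_nz_n\neq0$. For all $n\in\NN$ and all non-zero central projections $z'\le z$, the projection $z'e_n(h)$
  is infinite. Thus $ze_n(h)$ is properly infinite and has central support $z$. Fix a unit vector $\xi\in z\Hilb$ and let
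  $q\in\M$ be the projection onto the closure of $\M'\xi$. It is countably decomposable and $q\le z$, hence
  $q\precsim e_n(h)$ for all $n\in\NN$.

  Now choose intervals as in \eqref{eq:intervals} recursively. In step $k$, take a sufficiently large $\alpha_k\in\NN$
  and a partial isometry $w_k\in\M$ with $w_k^*w_k=q$ and $w_kw_k^*\le e_{\alpha_k}(h)$. Then take $\beta_k$ so large that
  $\eta_k:=p_kw_k\xi$ fulfils $\norm{\eta_k-w_k\xi}<1/k$, and thus $\norm{w_k^*\eta_k-\xi}<1/k$. By Kaplansky's
  density theorem there is $b_k\in\B$ with $\norm{b_k}\le1$ and $\norm{b_k\eta_k-\xi}<1/k$. Define
  \begin{equation*}
    b:=\sum\nolimits_{k=1}^\infty2^{-k}b_kg_k\in\B\qquad\text{and}\qquad\zeta_k:=2^kh^{-1}\eta_k .
  \end{equation*}
  The vectors $\zeta_k$ lie in the domain of $h$ and $\norm{\zeta_k}\le2^k/\alpha_k\to0$, while
  $bh\zeta_k=2^kb\eta_k=b_k\eta_k\to\xi\neq0$. So $bh$ is not closable.
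\end{proof}

The second result says that a measurable $h$, if it is unbounded everywhere, recovers a large part of $\M$ from $\B$
by algebraic operations alone. For the rest of this section assume that $\tau$ is a faithful normal semifinite trace on
$\M$ such that
\begin{equation} \label{eq:standing}
  \tau\big(e_{\lambda_0}(h)\big)<\infty\ \text{ for some }\lambda_0,
  \qquad\text{and that}\qquad\cs\big(e_\lambda(h)\big)=\Unit\ \text{ for all }\lambda .
\end{equation}

\begin{lemma} \label{lemma:kaplansky}
  Assume \eqref{eq:standing}. For every $y\in\M$ with $\norm{y}_2<\infty$ and every $\epsilon>0$ there is $b\in\B$ with
  $\norm{b}\le\norm{y}$ and $\norm{y-b}_2<\epsilon$.
\end{lemma}
\begin{proof}
  The set $\mathcal J:=\set{d\in\B}{\norm{d}_2<\infty}$ is a $^*$-ideal of $\B$. It contains
  $\min\{(h-\lambda_0)_+,1\}$, whose support $e_{\lambda_0}(h)$ has central support $\Unit$. The weak closure of
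  $\mathcal J$, which is an ideal of $\M$, is therefore equal to $\M$. By Kaplansky's density theorem and normality of
  $\tau$ there first is a positive contraction $d\in\mathcal J$ with $\norm{y-yd}_2<\epsilon/2$, and then some
  $b'\in\B$ with $\norm{b'}\le\norm{y}$ and $\norm{(y-b')d}_2<\epsilon/2$. Take $b:=b'd$.
\end{proof}

The next proof is a successive approximation as for Kadison's transitivity theorem. Here the corrections are not summable,
their norms may even grow. But each of them has such a small support that it can be routed through a remote
part of the spectrum of $h$, where $h$ absorbs its norm.

\begin{proposition} \label{proposition:factorization}
  Assume \eqref{eq:standing}. For every $x\in\M$ with $\norm{x}_2<\infty$ there are $b,u,v\in\B$ and a non-zero
  central projection $z\in\M$ such that
  \begin{equation}
    zx=z\,(b+uhv)
  \end{equation}
  holds in $\LS(\M)$. In particular, $x\in\B+\B h\B$ if $\M$ is a factor.
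\end{proposition}
\begin{proof}
  We can assume that $\norm{x}\le1$. Fix a normal state $\omega$ on the centre of $\M$. For fixed $\alpha$ and
  $\beta\to\infty$, the central supports of $e_\alpha(h)-e_\beta(h)$ increase to $\Unit$. So there are
  intervals as in \eqref{eq:intervals} for which $\omega(\Unit-\cs(p_k))\le2^{-k-2}$ for all $k\in\NN$.

  The first step is to find numbers $\delta_k\in{]0,1]}$ with the following property:
  \begin{equation} \label{eq:small} \tag{$*$}
    \begin{gathered}
      \text{for every projection $q\in\M$ with $\tau(q)<\delta_k$ there is a central projection $z'$}\\
      \text{such that $z'q\precsim p_k$ and $\omega(\Unit-z')\le2^{-k-1}$.}
    \end{gathered}
  \end{equation}
  On the centre of $\cs(p_k)\M$, the finite normal functional $y\mapsto\tau(yp_k)$ is faithful, so $\omega$ is
  absolutely continuous with respect to it. Hence there is $\delta_k\in{]0,1]}$ such that all central projections $y$ with
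  $\tau(yp_k)<\delta_k$ fulfil $\omega(y\,\cs(p_k))\le2^{-k-2}$. Given $q$ with $\tau(q)<\delta_k$, the comparison theorem
  yields a central projection $z'$ with $z'q\precsim z'p_k$ and $(\Unit-z')p_k\precsim(\Unit-z')q$. Then
  $\tau((\Unit-z')p_k)<\delta_k$, and \eqref{eq:small} follows.

  The second step is the recursive construction of remainders $x_k\in\M$, $k\in\NN$, with
  \begin{equation} \label{eq:remainder} \tag{$**$}
    \norm{x_k}\le3^k\qquad\text{and}\qquad\norm{x_k}_2^2<4^{-k}\delta_k .
  \end{equation}
  By Lemma~\ref{lemma:kaplansky} there is $b_0\in\B$ for which $x_1:=x-b_0$ fulfils \eqref{eq:remainder}.
  If $x_k$ has been constructed, let $q_k:=e_{2^{-k}}(x_k)$, so that $\tau(q_k)\le4^k\norm{x_k}_2^2<\delta_k$.
  By \eqref{eq:small} there are a central projection $z_k$ with $\omega(\Unit-z_k)\le2^{-k-1}$ and a partial isometry
  $w_k\in\M$ with $w_k^*w_k=z_kq_k$ and $w_kw_k^*\le p_k$. As $g_kw_k=w_k$, the element
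  \begin{equation*}
    y_k:=x_k(\Unit-q_k)+(x_kw_k^*)\,g_k^2\,w_k=x_k(\Unit-q_k+z_kq_k)
  \end{equation*}
  fulfils $z_ky_k=z_kx_k$ and $\norm{y_k}\le3^k$. The three operators $x_k(\Unit-q_k)$, $x_kw_k^*$ and $w_k$ have
  finite $2$-norm, and their norms are at most $2^{-k}$, $3^k$ and $1$, respectively. Lemma~\ref{lemma:kaplansky} allows us to
  approximate them in $2$-norm by $b_k,u_k,v_k\in\B$ with
  \begin{equation*}
    \norm{b_k}\le2^{-k},\qquad\norm{u_k}\le3^k\qquad\text{and}\qquad\norm{v_k}\le1,
  \end{equation*}
  and to do this so well that $x_{k+1}:=y_k-b_k-u_kg_k^2v_k$ fulfils $\norm{x_{k+1}}_2^2<4^{-k-1}\delta_{k+1}$.
  Moreover, $\norm{x_{k+1}}\le3^k+1+3^k\le3^{k+1}$, which completes the recursion.

  Finally, let $z:=\inf_kz_k$. Then $\omega(\Unit-z)\le\sum_{k=1}^\infty2^{-k-1}=1/2$, so $z\neq0$, and
  \begin{equation} \label{eq:partial}
    zx=z\Big(\sum\nolimits_{k=0}^nb_k+\sum\nolimits_{k=1}^nu_kg_k^2v_k+x_{n+1}\Big)
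  \end{equation}
  holds for all $n\in\NN$. Because of $\norm{g_kh^{-1/2}}\le4^{-k}$, the three series
  \begin{equation*}
    b:=\sum_{k=0}^\infty b_k,\qquad u:=\sum_{k=1}^\infty u_kg_kh^{-1/2}\qquad\text{and}\qquad
    v:=\sum_{k=1}^\infty h^{-1/2}g_kv_k
  \end{equation*}
  converge in the norm of $\B$. Write $f_n:=e_{\beta_n+1}(h)$. Then $g_kf_n=0$ for $k\le n$ and $g_kf_n=g_k$ for $k>n$,
  and consequently $uh(\Unit-f_n)v=\sum_{k=1}^nu_kg_k^2v_k$. By \eqref{eq:standing}, $h$ is $\tau$-measurable and
  $\tau(f_n)\to0$, so these sums converge in measure to $uhv$. As $x_{n+1}\to0$ in measure by \eqref{eq:remainder},
  the claim follows by taking the limit in \eqref{eq:partial}.
\end{proof}

\section{Measurable Representations -- Construction} \label{sec:con}

Tightness, which was seen to be necessary for an extension to $\A$, already guarantees a measurable one:

\begin{theorem} \label{theorem:extension}
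  Let $\A$ be a \Sus-algebra, $\pi\colon\A^\bd\to\Bd(\Hilb)$ a tight representation and $\M:=\pi(\A^\bd)''$. Then $\pi$
  extends in a unique way to a unital $^*$-homomorphism $\hat\pi\colon\A\to\LS(\M)$. The image of $\hat\pi$ is an extended
  $C^*$-algebra whose bounded operators are those in $\pi(\A^\bd)$. If $\pi$ is injective, then $\hat\pi$ is injective
  and an order embedding.
\end{theorem}
\begin{proof}
  Let $h\in\A_\Her$ with $h\ge\Unit$ be given. By tightness, $h_\pi:=\pi(h^{-1})^{-1}\ge\Unit$ is a selfadjoint operator.
  For $b\in\A^\bd$, the adjoint of $\pi(b^*)h_\pi$ is $h_\pi\pi(b)$. By \eqref{eq:ore}, its domain contains the range of
  $\pi(k^{-1})$ for a coercive $k$, which is dense by tightness. So $\pi(b^*)h_\pi$ is closable, and
  Proposition~\ref{proposition:closable}, applied to the $C^*$-algebra $\pi(\A^\bd)$, gives $h_\pi\in\LS(\M)$.
  After rescaling, this shows that $\pi(h^{-1})$ is invertible in $\LS(\M)$ for every coercive $h$.

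  Let $S$ be the multiplicative set of those $d\in\A^\bd$ that are invertible in $\A$. For $d\in S$ one has
  $\Unit\le\norm{d}_\infty^2\,(d^{-1})^*d^{-1}$, so $(dd^*)^{-1}$ is coercive, and so is $(d^*d)^{-1}$. Thus $\pi(dd^*)$ and
  $\pi(d^*d)$ are invertible in $\LS(\M)$, hence also $\pi(d)$. By \eqref{eq:fraction}, every element of $\A$ has the form
  $bd^{-1}$ with $b\in\A^\bd$ and $d\in S$, i.e.\ $\A$ is a right ring of fractions of $\A^\bd$ with respect to $S$.
  By the universal property of such rings \cite[Chap.~6]{GoodearlWarfield}, $\hat\pi(bd^{-1}):=\pi(b)\pi(d)^{-1}$ is
  well-defined and is the unique homomorphism $\A\to\LS(\M)$ extending $\pi$. As $a\mapsto\hat\pi(a^*)^*$ is another one,
  $\hat\pi$ is compatible with the involution.

  If $a\in\A_\Her$ and $\hat\pi(a)$ is bounded, take a bounded continuous function $f$ that is the identity on the spectrum of
  $\hat\pi(a)$. Then $\hat\pi(a)=f(\hat\pi(a))=\pi(f(a))$. So $\hat\pi(\A)\cap\M=\pi(\A^\bd)$, and $\hat\pi(\A)$ is an extended
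  $C^*$-algebra. If $\pi$ is injective, then so is $\hat\pi$ by its definition, and $\hat\pi(a)\ge0$ for $a \in \A_\Her$ implies
  $\hat\pi(a)=\hat\pi(\abs a)$, hence $a=\abs a\ge0$.
\end{proof}

This yields the Gelfand--Naimark theorem for \Sus-algebras:

\begin{theorem} \label{theorem:GN}
  Every extended $C^*$-algebra $\A$ is a unital $^*$-subalgebra of $\LS(\M)$, where $\M$ is the von Neumann algebra generated by
  $\A$, and is a \Sus-algebra with the inherited order. Moreover, the following are equivalent for every $^*$-algebra $\A$:
  \begin{enumerate}
    \item $\A$ can be ordered so that it is a \Sus-algebra whose tight states separate the points of $\A^\bd$.
    \item $\A$ is $^*$-isomorphic to an extended $C^*$-algebra.
    \item $\A$ is $^*$-isomorphic to a uniformly closed and symmetric unital $^*$-subalgebra of $\LS(\M)$ for some von Neumann
      algebra $\M$.
  \end{enumerate}
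  These conditions are fulfilled by all locally convex $GB^*$-algebras, and by all \Sus-algebras whose states separate points.
\end{theorem}
\begin{proof}
  Let $\B$ be the $C^*$-algebra of bounded operators in an extended $C^*$-algebra $\A$. Given $a\in\A$, the selfadjoint operator
  $h:=\Unit+a^*a$ lies in $\A$ and $h^{-1}\in\B$. For every $b\in\B$ the strong product of $b$ and $h$ exists, so $h\in\LS(\M)$ by
  Proposition~\ref{proposition:closable}. The operator $ah^{-1}\in\A$ is bounded, and $a$ is the closure of $(ah^{-1})h$ because the
  domain of $a^*a$ is a core for $a$. So $a\in\LS(\M)$. Both algebras carry the strong operations, so $\A$ is a unital $^*$-subalgebra of
  $\LS(\M)$, and $\A^\bd=\B$. It is uniformly complete because $\B$ is complete, and it is symmetric because the inverse of a coercive
  $k\in\A$ is a continuous function of $(\Unit+k^2)^{-1}\in\B$.

  This also proves that \textit{ii.)} implies \textit{iii.)}. An algebra as in \textit{iii.)} is a \Sus-algebra for which the
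  identical representation of the bounded part is tight, so \textit{i.)} follows by Proposition~\ref{proposition:tight}. If \textit{i.)}
  holds, then the direct sum of the GNS representations of all tight states is injective and tight, and
  Theorem~\ref{theorem:extension} gives \textit{ii.)}. Finally, locally convex $GB^*$-algebras fulfil \textit{ii.)} by Dixon's theorem, and
  \Sus-algebras whose states separate points fulfil \textit{i.)} by Proposition~\ref{proposition:tight}.
\end{proof}

Representations on a common invariant domain are covered as well. Recall from \cite{SchoetzGN} that $\A$ is
\neu{$\sigma$-bounded} if there is a sequence in $\A^+_\Her$ such that every Hermitian element lies below one of its members.

\begin{corollary} \label{corollary:Ostar}
  Let $\rho$ be a unital $^*$-homomorphism from a \Sus-algebra $\A$ to the adjointable endomorphisms of a pre-Hilbert space $\Dom$, and
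  let $\M$ be the von Neumann algebra on the completion of $\Dom$ that is generated by $\rho(\A^\bd)$. Then the closure of every $\rho(a)$
  lies in $\LS(\M)$. If $\M$ is a factor of type I or III, then all $\rho(a)$ are bounded. In particular, every $\sigma$-bounded
  \Sus-algebra is $^*$-isomorphic to a $^*$-subalgebra of a Cartesian product of $C^*$-algebras.
\end{corollary}
\begin{proof}
  For $b\in\A^\bd$ let $\pi(b)$ be the continuous extension of $\rho(b)$. If $h$ is coercive, then $\pi(h^{-1})\Dom=\Dom$. So $\pi$ is tight and
  $\Dom$ is a core for $\hat\pi(h)$. For $h:=\Unit+a^*a$, the operator $\hat\pi(a)$ is the closure of $\pi(ah^{-1})\hat\pi(h)$, hence
  the closure of $\rho(a)$. This proves the first two statements.

  If $\A$ is $\sigma$-bounded, then by \cite[Sec.~3]{SchoetzGN} its points are separated by states $\omega$ that are extremal, i.e.\ dominate
  no positive functionals other than their multiples. Let $\rho$ be the GNS representation of such a state with cyclic vector $\xi$, and let
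  $p\in\M'$ be a projection. As the closure of $\rho(a)$ is affiliated with $\M$, one has
  $\langle p\xi\,|\,\rho(a^*a)\xi\rangle=\norm{p\rho(a)\xi}^2$. So $\langle p\xi\,|\,\rho(\,\cdot\,)\xi\rangle$ lies between $0$ and $\omega$ and
  equals $\lambda\omega$ for some $\lambda$. Then $\norm{p\eta}^2=\lambda\norm{\eta}^2$ for all $\eta\in\Dom$, so $p\in\{0,\Unit\}$.
  Thus $\M$ is a factor of type I and all $\rho(a)$ are bounded.
\end{proof}

\begin{example}
  Completeness is essential, and cannot be replaced by the existence of a continuous calculus. Consider the infinite complex matrices with
  only finitely many non-zero entries off the diagonal, acting on the finitely supported sequences in $\ell^2$. Each of them is the direct
  sum of a finite matrix and a diagonal one. So they form a symmetric Archimedean ordered $^*$-algebra in which all continuous functions can be
  applied to all Hermitian elements. Its bounded part generates $\Bd(\ell^2)$, but it contains unbounded operators.
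\end{example}

In order to describe the position of an extended $C^*$-algebra inside $\LS(\M)$, one has to separate the unboundedness that comes from the
centre from the remaining one:

\begin{definition}
  Let $\A$ be an extended $C^*$-algebra that generates the von Neumann algebra $\M$. Define central projections of $\M$ by
  $z_a:=\inf_{n\in\NN}\cs(e_n(a))$ for $a\in\A$, and $z_\A:=\sup_{a\in\A}z_a$.
\end{definition}

Note that $\Unit-\cs(e_n(a))$ is the largest central projection $z$ with $\norm{za}\le n$.

\begin{theorem} \label{theorem:structure}
  Let $\A$ be an extended $C^*$-algebra that generates the von Neumann algebra $\M$. Then $\A\subseteq\LS(\M)$, and:
  \begin{enumerate}
    \item For every $a\in\A$ there is a central partition $(z_j)_j$ of $\Unit-z_\A$ with $z_ja\in z_j\A^\bd$ for all $j$.
    \item The von Neumann algebra $z_\A\M$ is of type II (or zero).
    \item For every $x\in\M$ of finite rank there is a central partition $(z_j)_j$ of $z_\A$ with $z_jx\in z_j\A^\bd$ for all $j$.
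    \item If $x\in\LS(\M)$ has finite rank and $x^*x\le a$ for some $a\in\A_\Her$, then there is a central partition $(z_j)_j$ of $z_\A$ with
      $z_jx\in z_j\A$ for all $j$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The inclusion is Theorem~\ref{theorem:GN}. If $a\in\A$ and $z$ is a central projection for which $za$ is bounded, then
  $za\in z\A^\bd$, as one sees by truncating the real and imaginary parts of $a$ with the continuous calculus. As
  $\Unit-z_\A\le\sup_n(\Unit-\cs(e_n(a)))$, this proves \textit{i.)}.

  Now let $x\in\M$ of finite rank and a non-zero central projection $z\le z_\A$ be given. We replace $z$ three times by a smaller non-zero
  central projection. First, there is $a\in\A$ with $zz_a\neq0$, so we can achieve that $z\le z_a=z_h$ for $h:=\Unit+a^*a$. Then
  $\cs(ze_\lambda(h))=z$ for all $\lambda$. Second, as $h$ is locally measurable, we can achieve that $ze_{\lambda_0}(h)$ is finite for some
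  $\lambda_0$. Then $z\M$ is semifinite; let $\tau$ be a faithful normal semifinite trace on it. The supremum $p$ of $ze_{\lambda_0}(h)$ and of the
  support of $zx$ is a finite projection, and it has a non-zero subprojection $p'$ of finite trace. A maximal orthogonal family of copies of $p'$
  below $p$ is finite, and by comparison the remainder is subequivalent to $p'$ on some non-zero central summand. So we can achieve, third, that
  $\tau(zp)<\infty$. Now \eqref{eq:standing} holds on $z\Hilb$ for the $C^*$-algebra $z\A^\bd$ and the operator $zh$, and $\norm{zx}_2<\infty$.

  Proposition~\ref{proposition:factorization} yields a non-zero central projection $z'\le z$ and $b,u,v\in\A^\bd$ such that
  $z'x=z'(b+uhv)\in z'\A$, and therefore $z'x\in z'\A^\bd$. Such a $z'$ exists below every non-zero central subprojection of $z_\A$, so a maximal
  orthogonal family of them is a central partition of $z_\A$. This is \textit{iii.)}.

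  The same construction with $x=0$ shows that $z_\A\M$ is semifinite. If it contained a non-zero abelian projection $q$, we could start with
  $z=\cs(q)$. For the resulting smaller $z$ one would have $0\neq zq\precsim ze_\lambda(h)$ for all $\lambda$, which is impossible because
  $\tau(ze_\lambda(h))\to0$. This proves \textit{ii.)}. For \textit{iv.)} apply \textit{iii.)} to $x(\Unit+a)^{-1}$, which has finite rank and is
  bounded by \eqref{eq:fraction}, and multiply from the right by $\Unit+a$.
\end{proof}

If $\M$ is a factor, then $z_\A=\Unit$ as soon as $\A$ contains an unbounded operator, and central partitions are trivial:

\begin{corollary} \label{corollary:factor}
  Let $\A\neq\A^\bd$ be an extended $C^*$-algebra that generates a factor $\M$. Then $\M$ is of type II, and $\A$ contains every
  $x\in\LS(\M)$ of finite rank with $x^*x\le a$ for some $a\in\A_\Her$. In particular, $\A^\bd=\M$ if $\M$ is finite.
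\end{corollary}

\begin{example}
  The central partitions in Theorem~\ref{theorem:structure} cannot be avoided. Let $\mathcal N$ be a $\mathrm{II}_1$ factor and let $\A$ consist of
  the sequences in $\LS(\mathcal N)$ that converge in measure. This is an extended $C^*$-algebra with $z_\A=\Unit$. It generates the finite
  von Neumann algebra of all bounded sequences in $\mathcal N$, which is strictly larger than $\A^\bd$.
\end{example}

\section{Classification of Factorial \texorpdfstring{\Sus}{Su*}-Algebras} \label{sec:class}

By Corollary~\ref{corollary:factor}, only factors $\M$ of type II have to be considered. Fix a faithful normal semifinite trace $\tau$ on $\M$, and
write $\Dec$ for the set of decreasing right-continuous functions ${]0,\infty[}\to{[0,\infty[}$. The \neu{singular numbers} of $x\in\LS(\M)$ are
given by the function $\mu_x\in\Dec$,
\begin{equation}
  \mu_x(t):=\inf\set{\lambda\ge0}{\tau(e_\lambda(x))\le t}.
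\end{equation}
By \cite[Sec.~2]{FackKosaki}, $\tau(e_\lambda(x))$ is the length of the interval on which $\mu_x>\lambda$, and
\begin{equation} \label{eq:singular}
  \mu_{x^*}=\mu_x,\qquad\mu_{x+y}(2t)\le\mu_x(t)+\mu_y(t)\qquad\text{and}\qquad\mu_{xy}(2t)\le\mu_x(t)\,\mu_y(t).
\end{equation}

\begin{definition}
  A \neu{growth class} is a subset $G$ of $\Dec$ that contains an unbounded function and has the following property: whenever $f,g\in G$ and
  $k\in\Dec$ fulfil $k(2t)\le(1+f(t)+g(t))^2$ for all sufficiently small $t$, then $k\in G$. In this case $\mathcal F_G(\M)$ denotes the set of all
  $x\in\LS(\M)$ of finite rank with $\mu_x\in G$.
\end{definition}

A growth class contains all bounded functions in $\Dec$ and all those that lie below one of its members near $0$. It is stable under dilations, so
$\mathcal F_G(\M)$ does not depend on the normalization of $\tau$. For a $\mathrm{II}_1$ factor, $G=\Dec$ gives $\LS(\M)$, and the class of all $f$ with
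$\int_0^1f^n<\infty$ for all $n$ gives the Arens algebra $\bigcap_nL^n(\M,\tau)$. Once Corollary~\ref{corollary:factor} is known, the remaining argument is a
variant of Calkin's description of ideals by singular numbers, see \cite{GuidoIsola} for bimodules of measurable operators.

\begin{theorem} \label{theorem:classification}
  Let $\M$ be a factor. If $\M$ is of type I or III, then every extended $C^*$-algebra that generates $\M$ is a $C^*$-algebra. If $\M$ is of type II,
  then those that generate $\M$ and contain an unbounded operator are precisely the algebras
  \begin{equation}
    \A=\B+\mathcal F_G(\M),
  \end{equation}
  where $G$ is a growth class and $\B$ is a unital $C^*$-subalgebra of $\M$ that contains all elements of $\M$ of finite rank. Both are uniquely determined:
  \begin{equation} \label{eq:invariants}
    \B=\A^\bd\qquad\text{and}\qquad G=\set{f\in\Dec}{f\le\mu_a\text{ near }0\text{ for some }a\in\A}.
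  \end{equation}
\end{theorem}
\begin{proof}
  The first statement is contained in Corollary~\ref{corollary:factor}, so let $\M$ be of type II. Fix $t_0\in{]0,\infty[}$ with $2t_0\le\tau(\Unit)$ and an
  increasing family of projections $(r_t)_{0\le t\le t_0}$ in $\M$ with $\tau(r_t)=t$. For $f\in\Dec$, the operator $\iota(f):=\int_0^{t_0}f(t)\,\mathrm dr_t$ has
  finite rank, and $\mu_{\iota(f)}=f$ on ${]0,t_0[}$.

  First let $\B$ and $G$ be given. By \eqref{eq:singular}, $\mathcal F_G(\M)$ is stable under sums, products, the involution and multiplication by
  elements of $\M$. So $\A:=\B+\mathcal F_G(\M)$ is a unital $^*$-subalgebra of $\LS(\M)$. The bounded elements of $\mathcal F_G(\M)$ lie in $\B$, hence $\A\cap\M=\B$, and
  $\B$ is weakly dense in $\M$. For $a=b+x$ with $b\in\B$ and $x\in\mathcal F_G(\M)$, the operator
  \begin{equation*}
    (\Unit+a^*a)^{-1}-(\Unit+b^*b)^{-1}=(\Unit+a^*a)^{-1}(b^*b-a^*a)(\Unit+b^*b)^{-1}
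  \end{equation*}
  is bounded and has finite rank, so $(\Unit+a^*a)^{-1}\in\B$. Thus $\A$ is an extended $C^*$-algebra that generates $\M$. As $\mu_a\in G$ for all $a\in\A$ and
  $\iota(f)\in\A$ for all $f\in G$, it contains an unbounded operator and \eqref{eq:invariants} holds.

  Conversely, let $\A\neq\A^\bd$ be an extended $C^*$-algebra that generates $\M$, and define $\B$ and $G$ by \eqref{eq:invariants}. By Corollary~\ref{corollary:factor},
  $\B$ contains all elements of $\M$ of finite rank. We claim that $\A$ contains every $x\in\LS(\M)$ of finite rank with $\mu_x\in G$. Indeed, if $\mu_x\le\mu_a$ near $0$
  with $a\in\A$, then there is $N\in\NN$ such that
  \begin{equation*}
    d_n:=\tau(e_{2^n}(x))\le\tau(e_{2^n}(a))<\infty\qquad\text{for all }n\ge N.
  \end{equation*}
  As $\M$ has no minimal projections, the sequence $(e_{2^n}(a))_{n\ge N}$ is part of an increasing family of projections $s_t$ with $\tau(s_t)=t$ for
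  $0\le t\le\tau(e_{2^N}(a))$. The projections $q_n:=s_{d_n}-s_{d_{n+1}}\le e_{2^n}(a)$ are pairwise orthogonal, and $q_n$ has the same trace as
  $p_n:=e_{2^n}(x)-e_{2^{n+1}}(x)$. So there is a partial isometry $w\in\M$ of finite rank, hence $w\in\B$, with $w^*q_nw=p_n$ for all $n\ge N$. With series converging in measure,
  \begin{equation*}
    x^*x\le4^N\Unit+\sum_{n\ge N}4^{n+1}p_n\le4^N\Unit+w^*\Big(\sum_{n\ge N}4^{n+1}e_{2^n}(a)\Big)w\le4^N\Unit+6\,w^*a^*aw\in\A,
  \end{equation*}
  and Corollary~\ref{corollary:factor} shows that $x\in\A$.

  Next, $G$ is a growth class. It contains an unbounded function because $\A\neq\A^\bd$. For $f,g\in G$ the claim gives
  $y:=(r_{t_0}+\iota(f)+\iota(g))^2\in\A$. Choose a partial isometry $w\in\B$ with $w^*w=r_{t_0}$ and $ww^*\le\Unit-r_{t_0}$. Then $y+wyw^*\in\A$ fulfils
  $\mu_{y+wyw^*}(2t)=\mu_y(t)=(1+f(t)+g(t))^2$ for $t<t_0$, as required.

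  The claim now reads $\B+\mathcal F_G(\M)\subseteq\A$. Given $a\in\A$, choose $\lambda$ such that $e_\lambda(a)$ is finite, and a continuous function
  $\chi\colon\RR\to[0,1]$ with compact support that equals $1$ on $[0,\lambda]$. Then $a\chi(\abs a)\in\B$, and $a-a\chi(\abs a)\in\A$ has finite rank, hence lies in
  $\mathcal F_G(\M)$.
\end{proof}

These results also apply to \Sus-algebras that are not given together with a representation. The reason is that every tracial state is tight for some
unbounded part of the algebra:

\begin{lemma} \label{lemma:trace}
  Let $\A\neq\A^\bd$ be a \Sus-algebra and $\pi$ the GNS representation of a tracial state $\tau$ on $\A^\bd$. Then there is an intermediate $^*$-subalgebra
  $\mathcal I\neq\A^\bd$ of $\A$ for which $\pi$ is tight.
\end{lemma}
\begin{proof}
  The state $\tau$ extends to a faithful normal trace on $\pi(\A^\bd)''$. Let $\psi(t):=t/(1+t)$ and define
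  $\Delta(a):=\lim_{\epsilon\downarrow0}\tau(\psi(\epsilon a))$ for $a\in\A^+_\Her$. This is the trace of the projection onto the kernel of $\pi((\Unit+a)^{-1})$.
  Thus $\Delta(a^2)=\Delta(a)=\Delta(\lambda a)$ for $\lambda>0$, and $\Delta$ vanishes on bounded elements. Moreover, $\Delta$ is increasing because inversion reverses the order.
  For $d\in\A$, the bounded element $w:=d(\Unit+d^*d)^{-1/2}$ fulfils $w^*w=\psi(d^*d)$ and $ww^*=\psi(dd^*)$, which gives $\Delta(d^*d)=\Delta(dd^*)$. For $a_1,a_2\in\A^+_\Her$,
  the bounded elements $w_j:=a_j^{1/2}(\Unit+a_1+a_2)^{-1/2}$ fulfil $\psi(a_1+a_2)=w_1^*w_1+w_2^*w_2$ and $w_jw_j^*\le\psi(a_j)$, which shows that $\Delta$ is subadditive.

  It follows that $\mathcal I:=\set{a\in\A}{\Delta(a^*a)=0}$ is a linear subspace that contains $\A^\bd$ and is stable under the involution and under multiplication by elements
  of $\A^\bd$. Given $a,b\in\mathcal I$, let $k:=\Unit+a^*a+bb^*$. Then $\Delta(k^4)=\Delta(k)=0$, so $ab=(ak^{-1})k^2(k^{-1}b)\in\mathcal I$ by \eqref{eq:fraction}. So $\mathcal I$
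  is an intermediate $^*$-subalgebra. If $h\in\mathcal I$ is coercive, then $\pi((\Unit+h^2)^{-1})\le\pi(h^{-1})^2$ is injective, so $\pi$ is tight for $\mathcal I$.

  Now take an unbounded $h\in\A^+_\Her$ and points $\lambda_n\in\mathrm{spec}(h)$ with $\lambda_{n+1}>\lambda_n+2$. Let $f_n(t):=n(1-\abs{t-\lambda_n})_+$, and define
  $h_J:=(\sum_{n\in J}f_n)(h)\in\A^+_\Her$ for $J\subseteq\NN$. This element is unbounded if and only if $J$ is infinite. As the functions $f_n$ have disjoint supports,
  $J\mapsto\Delta(h_J)$ is a finitely additive measure of total mass at most $1$ that vanishes on finite sets. In an uncountable family of infinite subsets of $\NN$ with finite
  pairwise intersections, only countably many can have positive measure. So $\Delta(h_J)=0$, i.e.\ $h_J\in\mathcal I$, for some infinite $J$.
\end{proof}

\begin{theorem} \label{theorem:simple}
  Let $\A\neq\A^\bd$ be a \Sus-algebra whose bounded part is a simple $C^*$-algebra, and assume that $\A^\bd$ has a tracial state or a tight state. Then $\A^\bd$ is
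  $^*$-isomorphic to a $\mathrm{II}_1$ factor $\M$, and $\A\cong\set{x\in\LS(\M)}{\mu_x\in G}$ for a unique growth class $G$.
\end{theorem}
\begin{proof}
  Assume first that there is a tight state, with GNS representation $\pi$, and let $h\in\A^+_\Her$ be unbounded. By Theorem~\ref{theorem:extension} there are a number $\lambda$
  and a non-zero central projection $z\in\pi(\A^\bd)''$ such that $ze_\lambda(\hat\pi(h))$ is finite. The elements $b\in\A^\bd$ for which $z\pi(b)$ has finite rank form an ideal that
  contains $\min\{(h-\lambda)_+,1\}\neq0$. A simple unital $C^*$-algebra has no non-trivial ideals, closed or not, so $z$ is finite. Thus $\A^\bd$ has a tracial state in either case.

  Now let $\pi$ be the GNS representation of an extremal tracial state. It is injective, and $\M:=\pi(\A^\bd)''$ is a finite factor. With $\mathcal I$ from
  Lemma~\ref{lemma:trace}, Theorem~\ref{theorem:extension} shows that $\hat\pi(\mathcal I)$ is an extended $C^*$-algebra with bounded part $\pi(\A^\bd)$ that contains an unbounded
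  operator. By Corollary~\ref{corollary:factor}, $\M$ is of type $\mathrm{II}_1$ and $\pi(\A^\bd)=\M$. But then $\pi$ is tight for all of $\A$: if $h\in\A$ is coercive, then the
  projection onto the kernel of $\pi(h^{-1})$ is $\pi(p)$ for some $p\in\A^\bd$, and $h^{-1}p=0$ gives $p=0$. It only remains to apply Theorems~\ref{theorem:extension} and
  \ref{theorem:classification}.
\end{proof}

By Theorem~\ref{theorem:GN}, the assumption on states is automatically fulfilled for locally convex $GB^*$-algebras.

\section{\texorpdfstring{\Sus}{Su*}-Algebras without Measurable Representations} \label{sec:exotic}

Every $C^*$-algebra, every commutative \Sus-algebra, and by Theorem~\ref{theorem:GN} every extended $C^*$-algebra embeds in a \Sus-algebra whose bounded part is an
$AW^*$-algebra. In order to see that this is not true in general, we apply Nelson's completion in measure \cite{Nelson} to a rank function that is merely subadditive.
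Such a function can exist on a properly infinite $C^*$-algebra. This is due to the Euler class obstruction that Villadsen \cite{Villadsen} and R{\o}rdam \cite{Rordam} used
to construct $C^*$-algebras with bad comparison properties, and the projections $P_n$ below are modelled on those in \cite{Rordam}.

Let $X:=\prod_{n,j\in\NN}\CC\mathrm P^{2^n}$ and let $\mathfrak K:=\bigoplus_{n,j\in\NN}\CC^{2^n+1}$ be the Hilbert space direct sum, so that the coordinate $x_{n,j}$ of
$x\in X$ is a line in the summand of $\mathfrak K$ with index $(n,j)$. Let $\Calg$ be the $C^*$-algebra of all bounded and $^*$-strongly continuous maps $X\to\Bd(\mathfrak K)$.
Define $P_n(x)$ as the projection onto the closed span of the lines $x_{n,j}$, $j\in\NN$. Then the $P_n$ are pairwise orthogonal projections in $\Calg$. Fix an orthonormal basis of
$\mathfrak K$ indexed by $\NN$, and let $V_{n,i}\in\Calg$ be the constant isometry that maps its $j$-th vector to the $i$-th standard vector of the summand with index $(n,j)$. As a
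projection onto a line has trace $1$,
\begin{equation} \label{eq:full}
  \sum\nolimits_{i=1}^{2^n+1}V_{n,i}^*P_nV_{n,i}=\Unit\qquad\text{for all }n\in\NN.
\end{equation}
For $c\in\Calg$ define
\begin{equation}
  \mathrm{rk}(c):=\inf\Big\{\sum\nolimits_i2^{-n_i}\;\Big|\;c=\sum\nolimits_ia_iP_{n_i}b_i\Big\}
  \qquad\text{and}\qquad
  \nu(c):=\inf_{r\in\Calg}\big(\norm{c-r}+\mathrm{rk}(r)\big),
\end{equation}
where the sums are finite (possibly empty) and $a_i,b_i\in\Calg$. Both functions are finite, subadditive and invariant under the involution, and
$\mathrm{rk}(acb)\le\mathrm{rk}(c)$. Consequently,
\begin{equation} \label{eq:nu}
  \nu(c)\le\min\{\norm c,\mathrm{rk}(c)\}\qquad\text{and}\qquad\nu(acb)\le\max\{1,\norm a\norm b\}\,\nu(c).
\end{equation}

\begin{lemma} \label{lemma:euler}
  One has $\nu(\Unit)=1$, and $\nu(c)\le\nu(d)$ whenever $0\le c\le d$.
\end{lemma}
\begin{proof}
  If $\norm{\Unit-r}<1$, then $r$ is invertible. So for the first statement it suffices to show that an invertible $r$ cannot be written as $\sum_ia_iP_{n_i}b_i$ with
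  $\sum_i2^{-n_i}\le1$. Assume that it can, then every $n$ occurs $m_n\le2^n$ times among the $n_i$. Fix $\xi\in\mathfrak K\setminus\{0\}$. The component of $P_{n_i}(x)b_i(x)\xi$ with
  index $(n_i,j)$ is a continuous section $\sigma_{i,j}$ of the tautological line bundle $L_{n_i,j}$ of the corresponding factor of $X$. These sections have no common zero because
  $r(x)\xi\neq0$. By compactness, there is $J$ such that already those with $j\le J$ have no common zero. Restrict them to the finite product
  $Y:=\prod_{n\le N,\,j\le J}\CC\mathrm P^{2^n}$, $N:=\max_in_i$, by fixing the other coordinates. Then the bundle $\bigoplus_{n\le N,\,j\le J}L_{n,j}^{\oplus m_n}$ over $Y$ has a nowhere
  vanishing section, so its Euler class is zero \cite{MilnorStasheff}. But if $t_{n,j}$ denotes the Euler class of $L_{n,j}$, then this class is $\prod_{n,j}t_{n,j}^{m_n}$, which is not
  zero in $H^*(Y;\mathbb Z)=\mathbb Z[t_{n,j}]/(t_{n,j}^{2^n+1})$.

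  If $0\le c\le d$, then $w:=c^{1/2}(d+\epsilon\Unit)^{-1/2}$ is a contraction and $c=wdw^*+\epsilon ww^*$. By \eqref{eq:nu}, $\nu(c)\le\nu(d)+\epsilon$ for all $\epsilon>0$.
\end{proof}

\begin{proposition}
  Let $\E$ be the Hausdorff completion of $\Calg$ for the pseudometric $\nu(c-d)$, and let $\E^+_\Her$ be the closure of the image of $\Calg^+_\Her$. Then $\E$ is a
  \Sus-algebra and $\E\neq\{0\}$.
\end{proposition}
\begin{proof}
  Let $(c_m)_m$ be a Cauchy sequence in $\Calg$ and $\delta>0$. By the definition of $\nu$ there are $R\ge1$ and $r_m\in\Calg$ with $\norm{c_m-r_m}\le R$ and $\mathrm{rk}(r_m)\le\delta$
  for all $m$. By \eqref{eq:nu}, both $\nu(c_md)$ and $\nu(dc_m)$ are at most $R\,\nu(d)+\delta$ for all $d\in\Calg$. So the Cauchy sequences form a $^*$-algebra in which the null
  sequences are a $^*$-ideal, and the quotient is $\E$. The function $\nu$ extends continuously to $\E$, and $\E\neq\{0\}$ because $\nu(\Unit)=1$.

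  Clearly $\E^+_\Her$ is a closed convex cone of Hermitian elements that contains $\Unit$ and is stable under $a\mapsto d^*ad$. If $a$ and $b-a$ lie in $\E^+_\Her$, approximate them by
  positive $c_m,d_m\in\Calg$. Then $\nu(c_m)\le\nu(c_m+d_m)$ by Lemma~\ref{lemma:euler}, hence $\nu(a)\le\nu(b)$. The case $b=0$ shows that the order is antisymmetric. For $b\in\E$,
  $c\in\Calg$ and $\epsilon\in{]0,1]}$ one has $\nu(\epsilon b)\le\nu(b-c)+\epsilon\norm c$, so $\epsilon b\to0$ for $\epsilon\to0$. As the cone is closed, $\E$ is Archimedean.

  If $a\ge\epsilon\Unit$, then $a$ is the limit of elements $c_m\ge\epsilon\Unit$ of $\Calg$. Their inverses form a Cauchy sequence by \eqref{eq:nu}, because
  $c_m^{-1}-c_\ell^{-1}=c_m^{-1}(c_\ell-c_m)c_\ell^{-1}$. So $\E$ is symmetric. Finally, $-\epsilon\Unit\le a\le\epsilon\Unit$ implies $\nu(a)\le\nu(a+\epsilon\Unit)+\epsilon\le3\epsilon$.
  A sequence of Hermitian elements that is Cauchy in the uniform metric therefore has a limit with respect to $\nu$, and it converges uniformly to this limit because the cone is closed.
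\end{proof}

\begin{theorem} \label{theorem:exotic}
  There is no unital $^*$-homomorphism from the \Sus-algebra $\E$ to an Archimedean ordered $^*$-algebra $\A\neq\{0\}$ whose bounded part is an $AW^*$-algebra. In particular, $\E$ has
  no non-zero measurable representation and no tight state.
\end{theorem}
\begin{proof}
  Assume that $\Phi\colon\E\to\A$ is such a homomorphism. It is positive and maps the image of $\Calg$ into $\A^\bd$. We use the comparison theory of projections in the $AW^*$-algebra
  $\A^\bd$, see \cite{Kaplansky,Berberian}. As $\Calg$ contains two isometries with orthogonal ranges, no non-zero central projection of $\A^\bd$ is finite. Let $p_n:=\Phi(P_n)$.
  The right projections of the elements $p_n\Phi(V_{n,i})$ are subequivalent to $p_n$, and by \eqref{eq:full} their supremum is $\Unit$. By the parallelogram law, $\Unit$ is a finite sum
  of orthogonal projections that are subequivalent to $p_n$. If $z$ is central and $zp_n$ finite, then $z$ is therefore finite, hence zero. So $p_n$ is properly infinite and contains
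  arbitrarily many orthogonal copies of itself, which gives $\Unit\precsim p_n$.

  Choose isometries $w_n\in\A^\bd$ with $p_nw_n=w_n$ and let $b:=\sum_n2^{-n}w_n\in\A^\bd$. Then $p_nb=2^{-n}w_n$ because the $p_n$ are pairwise orthogonal. On the other hand,
  $\nu(8^nP_n)\le2^{-n}$, so the series $h:=\sum_n8^nP_n$ converges in $\E$, and $h\ge8^nP_n$. It follows that $b^*\Phi(h)b\ge8^nb^*p_nb=2^n\Unit$ for all $n\in\NN$. As $\A$ is Archimedean,
  $\Unit=0$, a contradiction. The statement on tight states follows with Proposition~\ref{proposition:tight} and Theorem~\ref{theorem:extension}.
\end{proof}

One of the reasons for going beyond $C^*$-algebras is the canonical commutation relation, see \cite{SchoetzGN}. It has no Hermitian solutions in $\LS(\M)$ by
\cite{KadisonLiu,BerSukochevZanin}, hence none in extended $C^*$-algebras by Theorem~\ref{theorem:GN}. The existence of algebras like $\E$ does not change this:

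\begin{proposition}
  If a \Sus-algebra $\A$ contains Hermitian elements $p$ and $q$ with $qp-pq=\I\Unit$, then $\A=\{0\}$.
\end{proposition}
\begin{proof}
  The derivation $D(a):=\I(pa-ap)$ fulfils $D(q)=\Unit$. So $D(g(q))=g'(q)$ for all $g$ in the unital algebra $\mathcal R$ generated by the functions $t\mapsto(t\pm\I)^{-1}$.
  Let $f\colon\RR\to[-1,1]$ be continuous and nowhere differentiable, and write $d:=D(f(q))\in\A_\Her$ and $s:=(\Unit+p^2+d^2)^{-1}$. By \eqref{eq:fraction}, $s$, $ps$ and $ds$ are
  contractions, so $\norm{sD(a)s}_\infty\le2\norm a_\infty$ for $a\in\A^\bd$.

  If $\A\neq\{0\}$, there is a state $\phi$ on $\A^\bd$ with $\phi(s(\Unit+q^2)^{-1}s)>0$. On continuous functions vanishing at infinity, $g\mapsto\phi(s\,g(q)\,s)$ is then given by a
  finite positive measure $m\neq0$ on $\RR$. From $g'(q)=D(g(q))$ and $(fg')(q)=D((fg)(q))-d\,g(q)$ one obtains
  \begin{equation*}
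    \Big|\int g'\,\mathrm dm\Big|\le2\sup\abs g\qquad\text{and}\qquad\Big|\int g'f\,\mathrm dm\Big|\le3\sup\abs g
  \end{equation*}
  for $g\in\mathcal R$. The same holds for smooth $g$ with compact support, because expanding $\theta\mapsto g(\tan(\theta/2))$ in a Fourier series approximates $g$ by elements of $\mathcal R$,
  uniformly together with the first derivative. So the distributional derivatives of $m$ and $fm$ are finite measures, i.e.\ $m$ and $fm$ have right-continuous densities $\varrho_1$ and
  $\varrho_2$ of bounded variation, and $\varrho_2=f\varrho_1$. As $m\neq0$, there is an interval on which $\varrho_1$ is bounded away from $0$. On this interval $f=\varrho_2/\varrho_1$ has bounded
  variation and thus is differentiable almost everywhere, a contradiction.
\end{proof}

\end{document}
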